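\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\CX}{\mathscr{X}}
\newcommand{\CG}{\mathscr{G}}
\newcommand{\CO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Limits of graphs and automorphisms of Fano varieties]
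{Limits of graphs, Hodge numbers,\\ and automorphism groups of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of the Matsusaka--Mumford theorem for Fano varieties of Picard rank~$1$.
In characteristic~$0$, a smooth Fano variety of Picard rank~$1$ and dimension $n\ge 3$ with $h^{1,n-1}\neq 0$ has a finite automorphism group, and the moduli stack of such varieties is separated.
For threefolds with $b_3\ne 0$ the same holds in every characteristic and over~$\Z$.
The proof does not use the classification of Fano varieties; its case $n=3$ solves a problem of Kuznetsov, Prokhorov, and Shramov.

We also show that a smooth Fano fourfold of Picard rank~$1$ with a nontrivial torus action has a diagonal Hodge diamond. This is no longer true in dimension~$5$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and main results}

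Let $X$ be a smooth projective variety of dimension~$n$ and Picard rank $\rho(X)=1$ over an algebraically closed field.
The group of divisors on $X$ modulo numerical equivalence is generated by an ample class $H$, and the \emph{index} of $X$ is the integer $\iota=\iota(X)$ defined by
\[
-K_X\equiv \iota H .
\]
Thus $X$ is a Fano variety if and only if $\iota>0$.

Smooth complex Fano threefolds of Picard rank~$1$ with an infinite automorphism group were determined by Prokhorov~\cite{Pro} and by Kuznetsov, Prokhorov, and Shramov~\cite[Theorem~1.1.2]{KPS}.
An inspection of their list shows that all of them have $h^{1,2}=0$, see~\cite[Corollary~1.1.3]{KPS}.
The proof of this fact runs through the seventeen deformation families, and for large genus it relies on a description of the Hilbert scheme of conics.
The authors of~\cite{KPS} asked for a proof independent of the classification, and for an extension of their results to higher dimensions, where no classification exists.

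We obtain both from a statement about families.
A theorem of Matsusaka and Mumford~\cite[Theorem~2]{MM} says that an isomorphism between the generic fibers of two smooth polarized families over a discrete valuation ring extends to the families, unless the special fibers are ruled.
It gives nothing for rational varieties, and for most other Fano varieties its assumption is out of reach.
Our first main result replaces this assumption by a cohomological one.

\begin{theorem}\label{theorem:main}
Let $\CX_1$ and $\CX_2$ be smooth projective schemes over a discrete valuation ring~$R$.
Suppose that their geometric special fibers $X_1$ and $X_2$ are connected, of dimension $n\ge 3$ and of Picard rank~$1$, and that one of the following holds:
\begin{itemize}
\item[(i)] the residue characteristic of $R$ is $0$, and $h^{1,n-1}(X_1)\neq 0$;
\item[(ii)] the characteristic is arbitrary, $n=3$, and $b_3(X_1)\neq 0$.
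\end{itemize}
Then every isomorphism between the generic fibers extends to an isomorphism $\CX_1\cong\CX_2$.
\end{theorem}

\begin{corollary}\label{corollary:aut}
Let $X$ be a smooth Fano variety of dimension $n\ge 3$ with $\rho(X)=1$ over an algebraically closed field~$\Bbbk$.
Suppose that the group $\Aut(X)$ is infinite.
\begin{itemize}
\item[(i)] If $\operatorname{char}\Bbbk=0$, then $h^{1,n-1}(X)=0$.
\item[(ii)] If $n=3$, then $b_3(X)=0$, whatever the characteristic of $\Bbbk$ is.
\end{itemize}
\end{corollary}

Up to symmetry, a Fano threefold has one off-diagonal Hodge number that may be nonzero, and a Fano fourfold has two, namely $h^{1,3}$ and $h^{1,2}$.
Our second main result takes care of both of them in the presence of a torus.

\begin{theorem}\label{theorem:fourfolds}
Let $X$ be a smooth complex Fano fourfold with $\rho(X)=1$ that admits a nontrivial action of~$\Gm$.
Then $h^{p,q}(X)=0$ for all $p\neq q$.
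\end{theorem}

This fails for fivefolds, and the number $h^{1,n-1}$ in Theorem~\ref{theorem:main} cannot be replaced by $h^{2,n-2}$, see Example~\ref{example:fivefold}.

Let us compare these results with what was known.
For complex threefolds with an action of~$\Gm$, the vanishing of $b_3$ follows without classification from Tolman's work on Hamiltonian circle actions~\cite{Tol}, as pointed out in~\cite{KPS}.
This approach does not see the group~$\Ga$, which does occur as the identity component of $\Aut(X)$.
For fourfolds with $b_2=1$ and a circle action, Lindsay~\cite{Lin1} proved that the intersection form is positive definite, which gives $h^{1,3}=0$.
He also studied the fixed point data when the action is semi-free~\cite{Lin2} or has a fixed component of dimension at least two~\cite{Lin3}.
The new assertion of Theorem~\ref{theorem:fourfolds} is that $b_3=0$ for an arbitrary action.

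Separatedness has so far been established one class of varieties at a time.
Benoist~\cite{Ben} proved it for complete intersections other than quadrics, and drew attention to the problem for other Fano varieties.
Further families of threefolds were treated in~\cite{JL}, \cite{DK}, and~\cite{Lic}.
In characteristic~$0$ it also follows from K-stability~\cite{BX} whenever the latter is available, see e.g.~\cite{AZ}.

\subsection{Applications and future directions}

Among smooth complex Fano threefolds of Picard rank~$1$, only $\PP^3$, the quadric, the quintic del Pezzo threefold, and the threefolds of genus~$12$ have $b_3=0$.
So Corollary~\ref{corollary:aut} gives at once the finiteness results of~\cite[\S4]{KPS} for the other thirteen families.
In positive characteristic it complements the study of the quintic del Pezzo threefold and of genus~$12$ in~\cite{IKTT1} and~\cite{IKTT2}.
Theorem~\ref{theorem:main} also has the following consequence for moduli.

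\begin{corollary}\label{corollary:moduli}
Let $\CX_1$ and $\CX_2$ be smooth projective schemes over a noetherian scheme~$S$ whose geometric fibers are Fano varieties of dimension $n\ge3$ and Picard rank~$1$.
Suppose that either $S$ is a $\Q$-scheme and the fibers have $h^{1,n-1}\ne0$, or $n=3$ and the fibers have $b_3\ne0$.
Then $\Isom_S(\CX_1,\CX_2)$ is finite over~$S$.
\end{corollary}

In other words, the corresponding moduli stacks, over $\Q$ in the first case and over $\Z$ in the second, have finite diagonal and so are separated.
For instance, this applies to all Fano fourfolds of Picard rank~$1$ and K3 type, such as the K\"uchle fourfolds of type~(c5) from~\cite{Kuc}.
No generality assumption is needed.

Our result for fourfolds falls short of a full analogue of~\cite[Corollary~1.1.3]{KPS} in one respect.
We do not exclude a fourfold with $h^{1,3}=0$ and $h^{1,2}\ne0$ such that the identity component of $\Aut(X)$ is a nontrivial unipotent group.
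Nor do we classify the fourfolds with an infinite automorphism group.

\subsection{Outline of the paper}

In \S\ref{section:graphs} we study the limit of the graph of an isomorphism, which is an $n$-dimensional cycle on $X_1\times X_2$; this is also the starting point of~\cite{MM}.
We call a component of the limit \emph{wide} if both its projections have dimension at least $n-1$.
In~\S\ref{subsection:multidegrees} we show that a wide component leaves room for at most two other components.
In~\S\ref{subsection:discrepancies} we estimate the discrepancies of these two and deduce that $\iota\ge n$.
Comparing discrepancies on two models is familiar from the Noether--Fano method (cf.~\cite{Park} for del Pezzo fibrations), but here no bound on singularities of divisors on the fibers is required.

In \S\ref{section:separatedness} we observe that the cohomological assumptions force a wide component to exist, and prove Theorem~\ref{theorem:main} and its corollaries.
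In \S\ref{section:fourfolds} we prove Theorem~\ref{theorem:fourfolds}.

\medskip
\textbf{Notation and conventions.}
Linear and numerical equivalence are denoted by $\sim$ and~$\equiv$.
The Picard rank is the rank of the N\'eron--Severi group.
Betti numbers are those of $\ell$-adic cohomology, with $\ell$ invertible in the base field.
We write $\boldsymbol\mu_m\subset\Gm$ for the subgroup of order~$m$.

\section{Limits of graphs}\label{section:graphs}

Throughout this section $R$ is a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$, and algebraically closed residue field $\Bbbk$ of any characteristic.
We fix smooth projective $R$-schemes $\CX_1$ and $\CX_2$ with connected special fibers $X_1$ and $X_2$ of dimension $n\ge2$, and an isomorphism $\varphi$ between their generic fibers.
We use $\varphi$ to regard both generic fibers as one $K$-variety~$V$.

\subsection{Components and levels}

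Let $\CG$ be the normalization of the closure of the graph of $\varphi$ in $\CX_1\times_R\CX_2$, and let $p_j\colon\CG\to\CX_j$ be the projections.
The scheme $\CG$ is flat and projective over $R$, with generic fiber $V$.
Write
\[
\dv(\pi)=\sum_\Gamma m_\Gamma\Gamma,\qquad v_\Gamma=\frac1{m_\Gamma}\ord_\Gamma ,
\]
where $\Gamma$ runs through the irreducible components of the special fiber of $\CG$; we call them just \emph{components}.
Each of them is an $n$-dimensional variety, finite over $X_1\times X_2$.
The morphism $p_j$ is an isomorphism over the generic point of $X_j$.
Hence exactly one component $E_j$ dominates $X_j$; it has multiplicity~$1$ and maps to $X_j$ birationally.

Since $\CX_j$ is regular and $X_j$ is a principal prime divisor on it, a line bundle $M$ on $V$ extends to a line bundle $M_j$ on $\CX_j$, uniquely up to isomorphism.
The identity of $M$ gives a rational section $\theta_M$ of $p_1^*M_1\otimes p_2^*M_2^{-1}$ with no zeros or poles on $V$.
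The number
\[
\lambda_\Gamma(M)=v_\Gamma(\theta_M)-v_{E_1}(\theta_M)
\]
does not depend on the choices and is additive in $M$.

\begin{lemma}\label{lemma:levels}
Suppose that $M_1|_{X_1}$ and $M_2|_{X_2}$ are ample. Then
\[
0\le\lambda_\Gamma(M)\le\lambda_{E_2}(M)
\]
for every component $\Gamma$.
If $\lambda_{E_2}(M)=0$, then $\varphi$ extends to an isomorphism $\CX_1\cong\CX_2$.
\end{lemma}

\begin{proof}
We may assume that $M_1$ and $M_2$ are very ample and, multiplying by a power of $\pi$, that $v_{E_1}(\theta_M)=0$.
Choose a section $s$ of $M_2$ that does not vanish identically on $p_2(\Gamma)$.
The rational section $\theta_M s$ of $M_1$ is regular on $V$ and at the generic point of $X_1$, hence it is regular on $\CX_1$.
Therefore $v_\Gamma(\theta_M)=v_\Gamma(\theta_Ms)\ge0$.
Interchanging $\CX_1$ and $\CX_2$ gives the second inequality.

If $\lambda_{E_2}(M)=0$, then $\theta_M$ is an isomorphism $p_2^*M_2\cong p_1^*M_1$.
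As $p_{j*}\CO_\CG=\CO_{\CX_j}$, it identifies the section rings of $M_1$ and $M_2$, and it remains to take $\operatorname{Proj}$.
\end{proof}

Let $\eta$ be a generator of $\omega_{\CX_1/R}$ at the generic point of $p_1(E_2)$.
Denote by $e_2$ the order of $\eta$ along $X_2$, where $\eta$ is viewed as a rational section of $\omega_{\CX_2/R}$.
This is the discrepancy of $E_2$ over $\CX_1$.
It is non-negative, because the local ring of $\CX_1$ at the above point is contained in $\CO_{\CX_2,X_2}$.
Define $e_1$ symmetrically.
For $M=\omega_V^{-1}$ one has $v_{E_2}(\theta_M)=e_2$ and $v_{E_1}(\theta_M)=-e_1$, so that
\begin{equation}\label{eq:canonical}
\lambda_{E_2}(\omega_V^{-1})=e_1+e_2 .
\end{equation}

\subsection{Multidegrees}\label{subsection:multidegrees}

For the rest of \S\ref{section:graphs} we assume that $\rho(X_1)=\rho(X_2)=1$.
Let $H_j$ be the ample generator on $X_j$, and put $d_j=H_j^n$.
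Fix a line bundle $L$ on $V$ such that $L_1$ is very ample.
The closure in $\CX_2$ of a member of $|L|$ cuts out a nonzero effective divisor on $X_2$.
Thus
\[
L_j|_{X_j}\equiv r_jH_j,\qquad j=1,2,
\]
for some positive integers $r_j$.
The \emph{multidegrees} of a component $\Gamma$ are the non-negative integers
\[
\delta_a(\Gamma)=m_\Gamma\,(p_1^*H_1)^{n-a}\cdot(p_2^*H_2)^a\cdot\Gamma,\qquad 0\le a\le n .
\]

\begin{lemma}\label{lemma:sum}
One has $r_1=r_2$, $d_1=d_2$, and $\iota(X_1)=\iota(X_2)$; denote these numbers by $r$, $d$, and~$\iota$.
Furthermore,
\begin{equation}\label{eq:sum}
\sum_\Gamma\delta_a(\Gamma)=d\qquad\text{for all $a$,}
\end{equation}
and the numbers $\delta_1(\Gamma)$ and $\delta_{n-1}(\Gamma)$ are divisible by $d$ for every $\Gamma$.
\end{lemma}

\begin{proof}
Intersection numbers are constant in flat families. Hence
\[
r_1^{n-a}r_2^a\sum_\Gamma\delta_a(\Gamma)=L^n=r_1^nd_1=r_2^nd_2 .
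\]
The push-forward $p_{1*}(p_2^*H_2\cdot\Gamma)$ is an integral divisor class on the smooth variety $X_1$, so it is numerically an integer multiple of $H_1$.
By the projection formula $d_1$ divides $\delta_1(\Gamma)$.
Since $\sum\delta_1(\Gamma)=d_1r_1/r_2$, the ratio $r_1/r_2$ is an integer.
In the same way $d_2$ divides $\delta_{n-1}(\Gamma)$, and $r_2/r_1$ is an integer.
So $r_1=r_2$, and we get $d_1=d_2$ and~\eqref{eq:sum}.
Finally, $\iota(X_j)\,r^{n-1}d=-K_V\cdot L^{n-1}$ for both $j$.
\end{proof}

The classes $p_1^*H_1$ and $p_2^*H_2$ are nef on $\Gamma$.
The Khovanskii--Teissier inequalities, which hold in any characteristic (see~\cite[\S1.6]{Laz}), give
\begin{equation}\label{eq:KT}
\delta_b(\Gamma)^{c-a}\ge\delta_a(\Gamma)^{c-b}\,\delta_c(\Gamma)^{b-a}
\qquad\text{for $a<b<c$.}
\end{equation}

\begin{lemma}\label{lemma:support}
The set of $a$ with $\delta_a(\Gamma)>0$ is the non-empty interval
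\[
n-\dim p_1(\Gamma)\le a\le\dim p_2(\Gamma).
\]
\end{lemma}

\begin{proof}
The multidegrees vanish outside this interval for dimension reasons.
For $a=\dim p_2(\Gamma)$ the class $(p_2^*H_2)^a\cdot\Gamma$ is numerically a positive multiple of a general fiber of $\Gamma\to p_2(\Gamma)$.
The map $p_1$ is finite on this fiber, so $\delta_a(\Gamma)>0$.
The other endpoint is similar, and the interior is covered by~\eqref{eq:KT}.
\end{proof}

Recall that $\Gamma$ is \emph{wide} if $\dim p_1(\Gamma)\ge n-1$ and $\dim p_2(\Gamma)\ge n-1$.

\begin{proposition}\label{proposition:wide}
Let $\Gamma$ be a wide component and $\Gamma'$ any other component.
Then either $\Gamma'=E_1$ and $p_2(E_1)$ is a point, or $\Gamma'=E_2$ and $p_1(E_2)$ is a point.
\end{proposition}

\begin{proof}
The numbers $\delta_1(\Gamma)$ and $\delta_{n-1}(\Gamma)$ are positive by Lemma~\ref{lemma:support}, so they equal $d$ by Lemma~\ref{lemma:sum}.
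By~\eqref{eq:KT} we have $\delta_a(\Gamma)\ge d$ for $1\le a\le n-1$, and then~\eqref{eq:sum} shows that $\delta_a(\Gamma')=0$ for these $a$.
So the interval attached to $\Gamma'$ in Lemma~\ref{lemma:support} is $\{0\}$ or $\{n\}$.
These are the two cases of the assertion.
\end{proof}

\subsection{Discrepancies}\label{subsection:discrepancies}

Define the \emph{level} of a component by
\[
c_\Gamma=\frac1r\lambda_\Gamma(L),\qquad\text{and put}\qquad N=c_{E_2}.
\]
By Lemma~\ref{lemma:levels} we have $0=c_{E_1}\le c_\Gamma\le N$.
Interchanging $\CX_1$ and $\CX_2$ replaces $c_\Gamma$ by $N-c_\Gamma$.

\begin{lemma}\label{lemma:index}
One has $\iota N=e_1+e_2$.
\end{lemma}

\begin{proof}
The extensions of $M=\omega_V^{-r}\otimes L^{-\iota}$ are numerically trivial on both $X_1$ and $X_2$.
So Lemma~\ref{lemma:levels} applies to $L\otimes M^t$ and gives $rN+t\lambda_{E_2}(M)\ge0$ for every $t\in\Z$.
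Hence $\lambda_{E_2}(M)=0$, and the assertion follows from~\eqref{eq:canonical}.
\end{proof}

The next lemma is the key step.
It is a kind of Schwarz lemma: the gap between the levels forces every local coordinate to vanish to a high order along $E_2$.

\begin{lemma}\label{lemma:gap}
Suppose that $p_1(E_2)$ is a point $P$.
Let $g\ge0$ be a rational number such that $N-c_\Gamma\ge g$ for all components $\Gamma\ne E_2$.
Then $e_2\ge ng$.
\end{lemma}

\begin{proof}
Consider the effective $\Q$-divisor
\[
B=\sum_\Gamma m_\Gamma(N-c_\Gamma)\,\Gamma
\]
on $\CG$; its support does not contain $E_2$.
If $\theta_L$ is normalized by $v_{E_1}(\theta_L)=0$, then $rB$ is the divisor of the section $\pi^{rN}\theta_L^{-1}$ of $p_2^*L_2\otimes p_1^*L_1^{-1}$.
In particular, $B$ is $\Q$-Cartier.
Since $p_1$ contracts $E_2$ to a point, the effective $\Q$-divisor $B'=p_{2*}(B|_{E_2})$ on $X_2$ satisfies
\[
B'\equiv H_2 .
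\]

Put $\CO=\CO_{\CX_2,X_2}=\CO_{\CG,E_2}$.
This is a discrete valuation ring with uniformizer $\pi$, and it contains $\CO_{\CX_1,P}$.
Let $f\in\CO_{\CX_1,P}$ be a function with $df\ne0$.
If $f-\alpha\in\pi^w\CO$ for some $\alpha\in R$, then $df\in\pi^w\Omega_{\CO/R}$, so the possible values of $w$ are bounded.
Choose $\alpha$ for which $w\ge0$ is maximal, and write
\[
f-\alpha=\pi^wu,\qquad u\in\CO^\times .
\]
The residue $\bar u\in\Bbbk(X_2)$ is not a constant, for otherwise we could correct $\alpha$ and increase~$w$.
So the polar divisor $\Pi$ of $\bar u$ is nonzero, and $\Pi\equiv sH_2$ for an integer $s\ge1$.

We claim that $w\ge g$.
Let $U\subset\CG$ be the preimage of a neighborhood of $P$ on which $f$ is regular; it contains $E_2$.
The $\Q$-Cartier divisor
\[
g\dv(u)+wB
\]
is effective on $U$.
Indeed, $u$ is regular on $U\cap V$, and for a component $\Gamma\ne E_2$ meeting $U$ one has $v_\Gamma(u)\ge-w$ and $N-c_\Gamma\ge g$.
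The coefficient of $E_2$ is zero.
As $\CG$ is normal, a multiple of this divisor is an effective Cartier divisor, so its restriction to $E_2$ is effective.
Pushing forward to $X_2$ we obtain
\[
g\dv(\bar u)+wB'\ge0 .
\]
Since $B'$ is effective, this implies $wB'\ge g\Pi$.
Taking degrees we get $w\ge gs\ge g$.

Now choose $f_1,\dots,f_n\in\CO_{\CX_1,P}$ whose differentials form a basis of $\Omega_{\CX_1/R}$ at $P$.
We have shown that $df_i\in\pi^{w_i}\Omega_{\CO/R}$ with $w_i\ge g$.
Hence the order $e_2$ of $df_1\wedge\dots\wedge df_n$ along $X_2$ is at least $ng$.
\end{proof}

\begin{theorem}\label{theorem:wide}
If $\varphi$ does not extend to an isomorphism $\CX_1\cong\CX_2$ and there exists a wide component, then $\iota\ge n$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a wide component.
If $\Gamma\ne E_2$, then by Proposition~\ref{proposition:wide} the image $p_1(E_2)$ is a point, and every component other than $E_2$ is $\Gamma$ or $E_1$.
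So Lemma~\ref{lemma:gap} gives
\[
e_2\ge n(N-c_\Gamma).
\]
For $\Gamma=E_2$ this inequality is trivial.
By symmetry $e_1\ge nc_\Gamma$.
Adding the two inequalities and using Lemma~\ref{lemma:index} we obtain $\iota N\ge nN$.
Finally, $N>0$ by Lemma~\ref{lemma:levels}.
\end{proof}

\begin{example}
Let $\CX_1=\CX_2$ be a smooth quadric $xy=q(z_1,\dots,z_n)$ with $n\ge3$, and let $\varphi$ multiply $x$ by $\pi$ and $y$ by $\pi^{-1}$.
There are three components, of levels $0$, $1$, and $2$, and the middle one is wide.
Here $e_1=e_2=\iota=n$, so the above estimates are sharp.
\end{example}

\section{Separatedness and finiteness}\label{section:separatedness}

\subsection{Existence of a wide component}

We keep the notation of \S\ref{section:graphs}.

\begin{lemma}\label{lemma:cohomology}
If one of the assumptions \textup{(i)} and \textup{(ii)} of Theorem~\textup{\ref{theorem:main}} holds, then there exists a wide component.
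\end{lemma}

\begin{proof}
Fix a prime $\ell$ invertible in $\Bbbk$, and ignore Tate twists.
Smooth and proper base change identifies $H^n(X_1,\Q_\ell)$ and $H^n(X_2,\Q_\ell)$ with $H^n(V_{\bar K},\Q_\ell)$.
The trace map of the flat morphism $\CG\to\operatorname{Spec}R$ commutes with base change~\cite[Exp.~XVIII, Th\'eor\`eme~2.9]{SGA4}.
Hence the pairing
\begin{equation}\label{eq:pairing}
H^n(X_1,\Q_\ell)\times H^n(X_2,\Q_\ell)\to\Q_\ell,\qquad
(\alpha,\beta)\mapsto\sum_\Gamma m_\Gamma\int_\Gamma p_1^*\alpha\cup p_2^*\beta
\end{equation}
is the Poincar\'e pairing of $V_{\bar K}$. In particular, it is perfect.

Suppose that no component is wide, so that for every $\Gamma$ one of the varieties $p_j(\Gamma)$ has dimension at most $n-2$.
If $n=3$, this variety has no third cohomology.
Then~\eqref{eq:pairing} is zero, and $b_3(X_1)=0$.

Now let $\operatorname{char}\Bbbk=0$.
The varieties $X_j$ and $\Gamma$ and the maps between them are defined over an algebraically closed subfield of $\Bbbk$ that embeds into $\C$.
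So we may regard them as complex varieties, and by the comparison theorem formula~\eqref{eq:pairing} defines a perfect pairing on singular cohomology.
It respects Hodge types, and thus gives a perfect pairing between $H^{1,n-1}(X_1)$ and $H^{n-1,1}(X_2)$.
But a form of type $(1,n-1)$ or $(n-1,1)$ pulls back to zero under a holomorphic map of rank at most $n-2$.
So all the integrals vanish, and $h^{1,n-1}(X_1)=0$.
\end{proof}

\subsection{Proofs of the main results}

The only fact about Fano varieties that we need is the characterization of those of the largest index.

\begin{theorem}\label{theorem:KO}
Let $X$ be a smooth Fano variety of dimension $n$ over an algebraically closed field $\Bbbk$ with $\rho(X)=1$ and $\iota(X)\ge n$.
If $\operatorname{char}\Bbbk=0$ or $n=3$, then $X$ is a projective space or a quadric.
\end{theorem}

In characteristic $0$ this is the theorem of Kobayashi and Ochiai~\cite{KO}.
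For threefolds in positive characteristic see~\cite{Meg}, together with~\cite{SB} for the coincidence of numerical and linear equivalence; see also~\cite{Tan}.

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}}]
An isomorphism $\varphi$ of the generic fibers extends if and only if the closure of its graph projects isomorphically to $\CX_1$ and to $\CX_2$.
This can be checked after a faithfully flat extension of discrete valuation rings.
So we may assume that $R$ is complete and has an algebraically closed residue field.
By Lemma~\ref{lemma:cohomology} there is a wide component.
If $\varphi$ does not extend, then $X_1$ is a projective space or a quadric by Theorems~\ref{theorem:wide} and~\ref{theorem:KO}.
Since $n\ge3$, these varieties satisfy neither~(i) nor~(ii).
\end{proof}

\begin{proof}[Proof of Corollaries~\textup{\ref{corollary:aut}} and~\textup{\ref{corollary:moduli}}]
Isomorphisms of Fano varieties are linear with respect to pluri-anticanonical embeddings, so $\Isom_S(\CX_1,\CX_2)$ is affine and of finite type over $S$.
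By Theorem~\ref{theorem:main} it satisfies the valuative criterion of properness.
Hence it is finite, which is Corollary~\ref{corollary:moduli}.
For Corollary~\ref{corollary:aut} take $S=\operatorname{Spec}\Bbbk$ and $\CX_1=\CX_2=X$.
\end{proof}

\subsection{Examples}

The assumption $\rho=1$ cannot be dropped, as there are smooth complex Fano threefolds of higher Picard rank with $h^{1,2}>0$ and an infinite automorphism group~\cite{CPS}.
Smoothness is essential as well.
For a smooth plane quartic $\{f=0\}$, the hypersurface $xy=f(z_1,z_2,z_3)$ in $\PP(2,2,1,1,1)$ is a Fano threefold with $\rho=1$, $b_3=6$, and an action of~$\Gm$, and its only singularities are two points of type $\frac12(1,1,1)$.
The following classical variety shows that the choice of the Hodge number also matters.

\begin{example}\label{example:fivefold}
Let $A$ and $B$ be three-dimensional complex vector spaces.
Choose a three-dimensional subspace $\Lambda\subset A^\vee\otimes B^\vee$ on which the determinant defines a smooth cubic curve $\Delta\subset\PP(\Lambda)$.
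Regard $\Lambda$ as a space of skew forms on $A\oplus B$, and let $X\subset\Gr(2,A\oplus B)$ be the corresponding linear section.

This section fails to be transverse at a point $[U]\in X$ only if $U$ lies in the kernel of a nonzero form $\omega\in\Lambda$.
Then $[\omega]\in\Delta$, the matrix $\omega$ has corank~$1$, and $U=\langle a,b\rangle$, where $a$ and $b$ span its left and right kernels.
The differential of the determinant at $\omega$ is proportional to $\omega'\mapsto\omega'(a,b)$, which vanishes on $\Lambda$ because $[U]\in X$.
This contradicts the smoothness of $\Delta$.
So $X$ is a smooth Fano fivefold, and $\rho(X)=1$ by the Lefschetz theorem.

The group $\Gm$ acts on $X$ by rescaling $A$.
Its fixed locus consists of the planes $\Gr(2,A)$ and $\Gr(2,B)$ and of the elliptic curve $X\cap(\PP(A)\times\PP(B))$.
By~\eqref{eq:BB} below the odd cohomology of $X$ has dimension~$2$.
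By the Lefschetz theorem it lies in degree~$5$, and by Corollary~\ref{corollary:aut} we get $h^{2,3}(X)=1$.
\end{example}

\section{Fano fourfolds with a torus action}\label{section:fourfolds}

In this section $X$ is a smooth complex Fano fourfold with $\Pic(X)=\Z H$ and with a faithful action of $\Gm$.
We have $h^{0,q}(X)=0$ for $q>0$ by Kodaira vanishing, and $h^{1,3}(X)=0$ by Corollary~\ref{corollary:aut}.
So, to prove Theorem~\ref{theorem:fourfolds} it is enough to show that $b_3(X)=0$.
\emph{We assume throughout that $b_3(X)\ne0$} and derive a contradiction.

\subsection{The fixed locus}

For a connected component $F$ of the fixed locus, let $\nu^+(F)$ and $\nu^-(F)$ be the numbers of positive and negative weights of $T_X$ along $F$, and let $\sigma(F)$ be the sum of all weights.
Denote by $X^+_F$ and $X_F^-$ the sets of points $x$ such that $t\cdot x$ tends to a point of $F$ as $t\to0$ and as $t\to\infty$, respectively.
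By~\cite{BB} these are locally closed subvarieties that meet transversally along $F$ and are affine space bundles over $F$ of ranks $\nu^\pm(F)$.
Moreover (see e.g.~\cite{CS}),
\begin{equation}\label{eq:BB}
b_i(X)=\sum_Fb_{i-2\nu^-(F)}(F)=\sum_Fb_{i-2\nu^+(F)}(F).
\end{equation}
If $\ell$ is the closure of a one-dimensional orbit in $X_F^+\cap X_{F'}^-$ with stabilizer $\boldsymbol\mu_m$, then computing the degree of $-K_X$ on $\ell$ gives
\begin{equation}\label{eq:orbit}
\sigma(F)-\sigma(F')=m\,\iota\,(H\cdot\ell).
\end{equation}

The use of the Lefschetz theorem in the next lemma follows~\cite[Proposition~4.2]{Lin3}.

\begin{lemma}\label{lemma:divisor}
No nontrivial subgroup of $\Gm$ fixes a divisor in $X$ pointwise.
\end{lemma}

\begin{proof}
An irreducible divisor $Y$ with this property is smooth, ample, and $\Gm$-invariant.
If $\Gm$ acts trivially on $Y$, then $X$ has a nonzero vector field vanishing on an ample divisor, so $X\cong\PP^4$ by the theorem of Mori and Sumihiro~\cite{MS}; this contradicts $b_3(X)\neq0$.
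Otherwise $Y$ is uniruled.
By the Lefschetz theorem $\rho(Y)=1$ and $b_3(Y)\ge b_3(X)>0$.
Thus $Y$ is a Fano threefold that contradicts Corollary~\ref{corollary:aut}.
\end{proof}

\begin{lemma}\label{lemma:fixed}
The fixed locus consists of
\begin{itemize}
\item a point $P$ with positive weights $a_1,\dots,a_4$, and a point $P'$ with negative weights $-a'_1,\dots,-a'_4$;
\item an irrational curve $C$ with normal weights $-1,b_1,b_2$, and an irrational curve $C'$ with normal weights $1,-b'_1,-b'_2$, where $b_i,b_i'>0$;
\item possibly some isolated points $Q$ with $\nu^\pm(Q)=2$.
\end{itemize}
One has $\sigma(P)=\sigma(C)+\iota$, $\sigma(P')=\sigma(C')-\iota$, and $\sigma(C')\le\sigma(Q)\le\sigma(C)$.
Furthermore, the closure $D$ of $X_C^+$ is the complement of $X_P^+$, one has $D\sim H$, and $X_C^-\setminus C\subset X_P^+$.
\end{lemma}

\begin{proof}
The component with $\nu^-=0$ is dominated by $X$, hence is rationally connected.
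By Lemma~\ref{lemma:divisor} its dimension is at most~$2$, so it has no third cohomology.
Thus~\eqref{eq:BB} gives a component $F$ with $\nu^-(F)=1$ and $H^1(F,\Q)\ne0$.
Since $\rho(X)=1$, the same formula shows that $F$ is the only component with $\nu^-=1$, and that the component with $\nu^-=0$ is a point~$P$.

The cell $X_P^+$ is equivariantly isomorphic to the vector space $T_PX$.
Its complement has pure codimension~$1$, so it is the closure $D$ of the only three-dimensional cell $X_F^+$.
It generates $\Pic(X)$, so $D\sim H$.
Every fixed component $F''\subset D$ satisfies $\sigma(F'')\le\sigma(F)$.
Indeed, in an equivariant pluri-anticanonical embedding the coordinates that are nonzero on fixed components with $\sigma>\sigma(F)$ vanish on $X_F^+$, hence on~$D$.

Let $-m$ be the negative weight along $F$, and put $Z=X_F^-\setminus F$.
By~\eqref{eq:orbit}, as $t\to0$ a point of $Z$ tends to a component with $\sigma>\sigma(F)$, which must be $P$.
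So $Z\subset X_P^+$.
The closure $\ell$ of an orbit in $Z$ meets $D$ only at its endpoint in $F$, and transversally.
Hence $H\cdot\ell=1$ and $\sigma(P)-\sigma(F)=m\iota$.
The group $\boldsymbol\mu_m$ fixes $Z$ pointwise, and so it fixes the linear span of $Z$ in $X_P^+$.
Since $Z$ is irrational, it is not open in its span, and the span has dimension at least $\dim F+2\ge3$.
By Lemma~\ref{lemma:divisor} we get $m=1$.

The same arguments for the inverse action produce a point $P'$ and a component $F'$ with $\nu^+(F')=1$.
If $F=F'$, then $2\iota=\sigma(P)-\sigma(P')\ge8$, and $b_3(X)=0$ by Theorem~\ref{theorem:KO}.
So $F\ne F'$.
Then $\nu^+(F)\ge2$ and $\nu^-(F')\ge2$, which means that $C=F$ and $C'=F'$ are curves.
All remaining components have $\nu^\pm\ge2$.
\end{proof}

\begin{lemma}\label{lemma:weights}
There is an integer $b\ge1$ such that, up to order, $(b_1,b_2)=(b_1',b_2')=(1,b)$.
\end{lemma}

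\begin{proof}
By Lemma~\ref{lemma:divisor} each of the two pairs is coprime.
Let $b$ be the largest of the four numbers.
We may assume that $b=b_2\ge2$, so that $b_1<b$.
The component of the fixed locus of $\boldsymbol\mu_b$ containing $C$ is a smooth $\Gm$-invariant surface $\Sigma$, birational to $C\times\PP^1$.
As $t\to\infty$, a general point of $\Sigma$ tends to a fixed component of $\Sigma$ different from $C$.
Since $\Sigma$ is birational to an affine space bundle over this component, the latter is an irrational curve, hence it is $C'$.
So we may assume that $b'_2=b$ and $b_1'<b$.

The representation of $\boldsymbol\mu_b$ in the normal space to $\Sigma$ is the same at all points.
Thus the unordered pairs $(-1,b_1)$ and $(1,-b_1')$ coincide modulo $b$.
For $b>2$ this forces $b_1=b_1'=1$, and for $b=2$ there is nothing to prove.
\end{proof}

\subsection{Degrees of the fixed curves}

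Put $e=H\cdot C$ and $e'=H\cdot C'$.
We bound these numbers from above and from below.

\begin{lemma}\label{lemma:upper}
After inverting the action if necessary, one has
\[
e\,a_1a_2a_3a_4<a_1+a_2+a_3+a_4 .
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemma:fixed} and~\ref{lemma:weights} we have
\[
\sigma(P)=-\sigma(P')=b+\iota,\qquad\sigma(C)=-\sigma(C')=b,\qquad|\sigma(Q)|\le b .
\]
Let $\gamma$ be the equivariant first Chern class of $T_X$, and let $\tau$ be the equivariant parameter.
The class $\gamma^2-b^2\tau^2$ integrates to zero for degree reasons.
We compute this integral by the localization formula~\cite{AB}, omitting the common factor $\tau^{-2}$.

The point $P$ contributes $\iota(2b+\iota)/\prod a_i$, and $P'$ contributes $\iota(2b+\iota)/\prod a'_i$.
The restriction of our class to $C$ is $2b\tau\, c_1(T_X|_C)$, and the leading term of the Euler class of the normal bundle is $-b\tau^3$.
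So $C$ contributes $-2\iota e$, and similarly $C'$ contributes $-2\iota e'$.
The contribution of a point $Q$ is non-positive, because the product of its weights is positive.
Therefore
\[
\Big(b+\frac\iota2\Big)\Big(\frac1{\prod a_i}+\frac1{\prod a'_i}\Big)\ge e+e' .
\]
Up to inverting the action, this gives $e\prod a_i\le b+\iota/2<b+\iota=\sum a_i$.
\end{proof}

\begin{lemma}\label{lemma:lower}
Let $s$ be the number of weights $a_i$ equal to $1$. Then $e\ge s$.
\end{lemma}

\begin{proof}
Say that a function $z$ has weight $w$ if $z(t\cdot x)=t^wz(x)$.
The linear functions of weight~$1$ on $X_P^+$ form a space of dimension $s$.
The variety $X_C^-$ is the total space of the line bundle $\CO_X(D)|_C\cong\CO_C(H)$, and $\Gm$ acts on its fibers with weight $-1$.
So the restriction of such a function $z$ to $X_C^-\setminus C$ has degree $-1$ along the fibers, that is, it is a section of $\CO_C(H)$.

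Let us check that this section is nonzero if $z\ne0$.
At a point of $C$ choose local parameters $y_0,y_1,y_2,y_3$ of weights $-1,0,1,b$, so that $D$ is given by $y_0=0$ and $y_1$ is a parameter on $C$.
The function $z$ is regular outside $D$ and is not constant, so it has a pole of some order $j\ge1$ along $D$.
Then $y_0^jz$ restricts to $D$ as a nonzero power series in $y_1,y_2,y_3$ of weight $1-j$.
This is only possible if $j=1$ and the series depends on $y_1$ alone.
Hence $y_0z$ does not vanish identically on $C$, and $z$ does not vanish identically on $X_C^-\setminus C$.

Thus $s\le\dim H^0(C,\CO_C(H))\le e$, where the last inequality holds because $C$ is irrational and $e\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:fourfolds}}]
By Lemmas~\ref{lemma:upper} and~\ref{lemma:lower} we have
\[
\max(s,1)\,a_1a_2a_3a_4<a_1+a_2+a_3+a_4 .
\]
If all $a_i$ are $1$ or $2$, then for $s=4,3,2,1,0$ the left side equals $4,6,8,8,16$ and the right side equals $4,5,6,7,8$, so the inequality fails.
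Raising by $1$ a weight that is at least $2$ increases the right side by $1$ and the left side by at least $1$.
So the inequality never holds.
This contradiction shows that $b_3(X)=0$.
\end{proof}

\end{document}
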